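\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}

\title[A short proof of the labelled growth trichotomy]{A short proof of the trichotomy for labelled growth rates of $\omega$-categorical structures}
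\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodor, Braunfeld and Hanson showed that cellularity and monadic stability divide the labelled growth rates of $\omega$-categorical structures into three ranges. We give a short proof of this theorem from textbook stability theory. Either the structure contains one of two configurations, each of which forces nearly factorial growth, or iterating forking dependence on singletons presents it as a reduct of a coloured tree of finite height. All the bounds then follow by direct counting.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbits on injective tuples}

For an $\omega$-categorical structure $\fa$, let $\ell_n(\fa)$ be the number of orbits of $\aut(\fa)$ on injective $n$-tuples. Since the work of Cameron and Macpherson, such orbit-counting sequences have been known to avoid large ranges of growth. Bodirsky and Bodor \cite{BB} found a gap for $\ell_n$ just above the cellular structures, and Braunfeld \cite{Bra} tied a gap for orbits on unordered sets to monadic stability. Bodor, Braunfeld and Hanson then obtained the following trichotomy \cite[Theorem 1.1]{BBH}, in which $B_n$ is the number of partitions of $[n]=\{1,\dots,n\}$.

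\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Every $\omega$-categorical structure $\fa$ satisfies exactly one of the following.
\begin{enumerate}
\item $\fa$ is cellular, and $\ell_n(\fa)\leq cn^{dn}$ for some real constants $c$ and $d<1$.
\item $\fa$ is monadically stable and not cellular, $\ell_n(\fa)\geq B_n$ for all $n$, and for each $c>0$ we have $\ell_n(\fa)\leq n!/c^n$ for all large $n$.
\item $\fa$ is not monadically stable, and $\ell_n(\fa)\geq n!/p(n)$ for some polynomial $p$.
\end{enumerate}
\end{theorem}

The proof in \cite{BBH} combines five substantial results: the coding theorem of Baldwin and Shelah \cite{BS}, the classification of $\omega$-categorical monadically stable structures by Lachlan \cite{Lac} and Bodor \cite{Bod}, the growth bound for cellular structures \cite{BB,Bod}, Macpherson's bound for structures with the independence property \cite{Mac}, and Simon's construction of linear orders in NIP theories \cite{Sim}. We use none of these. The model theory we quote is the textbook material in Facts \ref{fact:rn}, \ref{fact:stable} and \ref{fact:forking}.

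\subsection{The method and its sources}

The proof rests on one dichotomy, Theorem \ref{thm:tree}. Suppose the theory has neither a \emph{chain} nor a \emph{grid} (Definition \ref{def:config}). Then it is stable, and forking dependence is an equivalence relation on singletons. We split the universe by this relation, split each class by forking over its own name, and repeat. Every stage is a $\emptyset$-definable binary relation, and there are only finitely many of those. So the process stops, and it can only stop at equality. The resulting tree, suitably coloured, determines all types.

Several ingredients have earlier sources. The case distinction in Lemma \ref{lem:stable} is a standard one; see for instance Shelah \cite{She2}. Grids are the tuple-coding configurations of Braunfeld and Laskowski \cite{BL}. Lemmas \ref{lem:side} and \ref{lem:classes}, and the idea of decomposing a model along forking, go back to Baldwin and Shelah \cite{BS}; for recent extensions to monadically NIP theories see Chernikov \cite{Che} and Laskowski \cite{Las}. The conclusion of Theorem \ref{thm:tree} is a form of the structure theorem of \cite{Lac,Bod}, where a canonical decomposition also appears. The generating function in Proposition \ref{prop:upper} and the counts in Proposition \ref{prop:lower} are adapted from \cite{BBH}.

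What we add is the short route between these ideas. The iteration above replaces the classification. Allowing tuples on the sides of a grid makes the coding argument a few lines long, and it also absorbs the independence property. Finally, only an infinite ordered set of singletons is needed, and this is much easier to find than an interpretable linear order.

\section{Preliminaries}

\subsection{Types and growth rates}

A finite structure trivially falls under case (1) of Theorem \ref{thm:intro}. So let $\fa$ be a countably infinite $\omega$-categorical structure in a countable language, with domain $A$ and theory $T$, and let $\M\succ\fa$ be a monster model. Barred letters denote finite tuples from $\M$. The letter $e$ denotes an imaginary, and $\acl$ is computed in $\M^{\mathrm{eq}}$. The \emph{name} of a class of a $\emptyset$-definable equivalence relation is that class viewed as an imaginary. We write $\equiv_B$ for equality of types over $B$.

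\begin{fact}[Ryll-Nardzewski]\label{fact:rn}
For each $n$ and $e$ there are finitely many $n$-types over $e$, and each is isolated. Hence every $\aut(\M)$-invariant relation on $\M$ is $\emptyset$-definable. The orbits of $\aut(\fa)$ on $A^n$ correspond to the $n$-types over $\emptyset$.
\end{fact}

Thus $\ell_n(\fa)$ counts the types of injective $n$-tuples from $\M$. Also, \emph{there are finitely many $1$-types over $\acl(e)$}. Indeed, the type of an element over $\acl(e)$ is determined by its classes under the $e$-definable equivalence relations on $\M$ with finitely many classes, and only finitely many binary relations are $e$-definable.

\begin{definition}
The structure $\fa$ is \emph{cellular} if there are a $\emptyset$-definable equivalence relation $E$ with finite classes and a partition $A/E=X_1\sqcup\dots\sqcup X_r$ such that $\aut(\fa)$ induces every element of $\sym(X_1)\times\dots\times\sym(X_r)$.
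\end{definition}

This is the definition of \cite{BBH}, where finiteness of the classes is left implicit; without it every structure would qualify. By Fact \ref{fact:rn}, the classes have bounded size.

\subsection{Stability and forking}

A formula $\phi(\xbar;\ybar)$ has the \emph{order property} if some model contains tuples $\abar_i,\bbar_j$ ($i,j\in\omega$) with $\phi(\abar_i;\bbar_j)\Leftrightarrow i\leq j$. A theory is \emph{stable} if no formula has this property. We call $\fa$ \emph{monadically stable} if every expansion of a model of $T$ by unary predicates has a stable theory.

\begin{fact}[{\cite[Theorem II.2.13]{She}}]\label{fact:stable}
In an unstable theory, some formula $\phi(x;\ybar)$ with $x$ a single variable has the order property. A theory is stable if, for some infinite $\lambda$, it has at most $\lambda$ many $1$-types over every set of size $\lambda$.
\end{fact}

\begin{fact}[{\cite[Chapter III]{She}, \cite[Chapter 1]{Pil}}]\label{fact:forking}
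If $T$ is stable, then forking independence $X\ind_B Y$ is automorphism-invariant, symmetric, and unchanged when $B$ is replaced by $\acl(B)$. It also has the following properties.
\begin{itemize}
\item \emph{Transitivity:} $X\ind_B YZ$ if and only if $X\ind_B Y$ and $X\ind_{BY}Z$.
\item \emph{Extension:} for all $\abar,B,Y$ there is $\abar'\equiv_B\abar$ with $\abar'\ind_B Y$.
\end{itemize}
Call a family \emph{independent over $B$} if each member is independent over $B$ from the union of the others. It suffices that, in some enumeration, each member be independent over $B$ from the union of its predecessors.
\begin{itemize}
\item \emph{Stationarity:} if $(\abar_1,\dots,\abar_s)$ and $(\abar_1',\dots,\abar_s')$ are independent over $B$ and $\abar_j\equiv_{\acl(B)}\abar_j'$ for each $j$, then $\abar_1\dots\abar_s\equiv_{\acl(B)}\abar_1'\dots\abar_s'$.
\end{itemize}
\end{fact}

\section{Chains, grids, and trees}

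We first define the two sides of the dichotomy.

\begin{definition}\label{def:config}
A \emph{chain} consists of a formula $\phi(x,y)$ with parameters and distinct elements $a_i\in\M$ ($i\in\omega$) such that, for $i\neq j$, we have $\phi(a_i,a_j)\Leftrightarrow i<j$.

A \emph{grid} consists of a formula $\phi(\xbar,\ybar,z)$ with parameters, tuples $\abar_i,\bbar_j$, and elements $c_{ij}\in\M$ ($i,j\in\omega$) such that $\phi(\abar_k,\bbar_l,c_{ij})\Leftrightarrow(k,l)=(i,j)$.
\end{definition}

\begin{definition}
Let $E_0\supseteq\dots\supseteq E_h$ be $\emptyset$-definable equivalence relations, where $E_0$ has one class and $E_h$ is equality. Let $\chi$ be a colouring of the elements with finitely many colours, not necessarily definable. The \emph{pattern} of a tuple $(a_1,\dots,a_n)$ records the colours $\chi(a_1),\dots,\chi(a_n)$ and the partitions of $[n]$ induced by $E_0,\dots,E_h$. We call $(E_0,\dots,E_h,\chi)$ a \emph{tree presentation} of $\fa$ if any two tuples from $A$ with the same pattern have the same type.
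\end{definition}

\begin{lemma}\label{lem:stable}
If $T$ is unstable, then it has a chain or a grid.
\end{lemma}

\begin{proof}
By Fact \ref{fact:stable}, Ramsey's theorem and compactness, there are a formula $\phi(x;\ybar)$ and an indiscernible sequence $(a_q\bbar_q:q\in\Q)$ with $\phi(a_p;\bbar_q)\Leftrightarrow p\leq q$. The elements $a_q$ are distinct.

Suppose that, for some $n$, permuting $(a_1,\dots,a_n)$ can change its type. The permutations preserving the type form a group, so some adjacent transposition changes it. Take a formula $\psi$ that holds of $(a_1,\dots,a_n)$ and fails once $a_t$ and $a_{t+1}$ are exchanged. By indiscernibility, $\psi(a_1,\dots,a_{t-1},x,y,a_{t+2},\dots,a_n)$ orders the $a_q$ with $t<q<t+1$ according to their indices. This gives a chain.

Otherwise, all injective tuples of $a_q$'s of a given length have the same type. Given disjoint finite sets $S,S'$ of $a_q$'s, some automorphism therefore moves $S$ to negative indices and $S'$ to positive ones. Pulling back $\bbar_0$ gives an instance of $\phi$ that is true on $S$ and false on $S'$. By compactness, every set of $a_q$'s is cut out by an instance of $\phi$. Now arrange the $a_q$ in an array $(c_{ij}:i,j\in\omega)$, and choose parameters cutting out each row and each column. Then $\phi(z;\xbar)\wedge\phi(z;\ybar)$ gives a grid.
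\end{proof}

\begin{lemma}\label{lem:side}
Suppose $T$ is stable and has no grid. If $\abar\ind_e\bbar$ and $c\in\M$, then $\abar c\ind_e\bbar$ or $\abar\ind_e\bbar c$.
\end{lemma}

\begin{proof}
Suppose both fail, and put $B=\acl(e)$. By extension, choose tuples $\abar_i\equiv_B\abar$ and $\bbar_j\equiv_B\bbar$ ($i,j\in\omega$) that together form an independent family over $B$. Stationarity gives $\abar_i\bbar_j\equiv_B\abar\bbar$. By extension again, choose $c_{ij}$ with $\abar_i\bbar_jc_{ij}\equiv_B\abar\bbar c$ such that $c_{ij}$ is independent from the whole family over $B\abar_i\bbar_j$.

Let $l\neq j$, and let $Y$ be the union of the members of the family other than $\bbar_l$. Then $Y\ind_B\bbar_l$ and $c_{ij}\ind_{BY}\bbar_l$, so $Yc_{ij}\ind_B\bbar_l$. In particular $\abar_kc_{ij}\ind_e\bbar_l$ for every $k$. Symmetrically, if $k\neq i$ then $\abar_k\ind_e\bbar_lc_{ij}$ for every $l$. Hence $\abar_k\bbar_lc_{ij}$ realizes $\tp(\abar\bbar c/e)$ exactly when $(k,l)=(i,j)$. A formula isolating this type, written with parameters from $\M$, gives a grid.
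\end{proof}

For $x,y\in\M$, write $x\sim_e y$ if $x=y$ or $x\ind_e y$ fails.

\begin{lemma}\label{lem:classes}
Suppose $T$ is stable and has no grid. Then $\sim_e$ is an equivalence relation, and its classes on any finite $X\subseteq\M$ form an independent family over $e$.
\end{lemma}

\begin{proof}
We show by induction on $|X|$ that $X$ has a partition into pieces that are independent over $e$, with any two elements of one piece related by $\sim_e$. If all elements of $X$ are related, one piece suffices. Otherwise take distinct $x,y\in X$ with $x\ind_e y$. Using Lemma \ref{lem:side}, add the remaining elements one at a time to one side or the other. This yields $X=P\sqcup Q$ with $P,Q$ nonempty and $P\ind_e Q$. Partition $P$ and $Q$ by induction. By transitivity, all the pieces together are independent over $e$.

Elements of different pieces are distinct and independent, hence unrelated. So on every finite set, $\sim_e$ is the equivalence relation whose classes are the pieces.
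\end{proof}

\begin{theorem}\label{thm:tree}
If $T$ has neither a chain nor a grid, then $\fa$ has a tree presentation.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stable}, $T$ is stable. We work in $\M$ and restrict to $A$ at the end.

\emph{The tree.} Let $E_0=\M^2$. Given a $\emptyset$-definable equivalence relation $E_i$, obtain $E_{i+1}$ by splitting each $E_i$-class according to $\sim_e$, where $e$ is the name of that class. Then $E_{i+1}$ is an invariant equivalence relation, so it is $\emptyset$-definable. There are finitely many $\emptyset$-definable binary relations, so $E_h=E_{h+1}$ for some $h$.

We check that $E_h$ is equality. Let $x,y$ lie in an $E_h$-class with name $e$, and choose $x'\equiv_e x$ with $x'\ind_e xy$. Then $x'$ lies in the same class. Since $E_h=E_{h+1}$, we have $x'\sim_e x$ and $x'\sim_e y$. By independence this forces $x=x'=y$.

\emph{The colouring.} We prove the following by downward induction on $i$; the case $i=0$ is the theorem.
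\begin{quote}
Each $E_i$-class $C$, with name $e$, has a finite colouring $\chi_C$ such that tuples from $C$ with the same pattern have the same type over $\acl(e)$.
\end{quote}
For $i=h$ the class is a single point, and there is nothing to prove. Let $i<h$, and call the $E_{i+1}$-classes inside $C$ its \emph{children}. There are finitely many $1$-types over $\acl(e)$, so $\aut(\M/\acl(e))$ has finitely many orbits on the children. Choose representatives $D_1,\dots,D_r$ of these orbits. For each child $D$, choose $\sigma_D\in\aut(\M/\acl(e))$ mapping $D$ onto its representative $D_t$, and set
\[
\chi_C(x)=\bigl(t,\ \chi_{D_t}(\sigma_D(x))\bigr)\qquad(x\in D).
\]

Let $\abar,\abar'$ be tuples from $C$ with the same pattern. The relation $E_{i+1}$ divides them in the same way into subtuples $\abar_1,\dots,\abar_s$ and $\abar_1',\dots,\abar_s'$. Suppose $\abar_j$ lies in the child $D$ and $\abar_j'$ in the child $D'$. Then $\sigma_D(\abar_j)$ and $\sigma_{D'}(\abar_j')$ lie in the same $D_t$ and have the same pattern under $\chi_{D_t}$. Since $e$ is definable from the name of $D_t$, the induction hypothesis shows that they have the same type over $\acl(e)$. Hence $\abar_j\equiv_{\acl(e)}\abar_j'$. Both families of subtuples are independent over $e$ by Lemma \ref{lem:classes}, so stationarity gives $\abar\equiv_{\acl(e)}\abar'$.
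\end{proof}

\section{Labelled growth rates}

\subsection{Structures with a tree presentation}

\begin{proposition}\label{prop:ms}
If $\fa$ has a tree presentation, then $\fa$ is monadically stable.
\end{proposition}

\begin{proof}
By the L\"owenheim--Skolem theorem and $\omega$-categoricity, we need only consider expansions of $\fa$ itself by finitely many unary predicates. There are finitely many patterns of each length, so every relation of $\fa$ is definable from the $E_i$ and the colour classes. It therefore suffices to show that $\fb=(A;E_0,\dots,E_h,U_1,\dots,U_s)$ is stable for any unary predicates $U_1,\dots,U_s$.

Work in a monster model of the theory of $\fb$, and let $B$ be a set of size $2^{\aleph_0}$. Given $a\notin B$, let $i$ be least such that the $E_i$-class $C$ of $a$ misses $B$. Then $1\leq i\leq h$, and we may choose $b\in B$ in the $E_{i-1}$-class of $a$. We claim that $i$, $b$ and $\tp(a)$ determine $\tp(a/B)$.

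Let $a'$ have the same data, with $E_i$-class $C'$, and let $\sigma$ be an automorphism with $\sigma(a)=a'$. Define $\tau$ to be $\sigma$ on $C$, to be $\sigma^{-1}$ on $C'$ if $C'\neq C$, and to be the identity elsewhere. Then $\tau$ permutes the $E_i$-classes by isomorphisms and moves points only within the $E_{i-1}$-class of $b$. So $\tau$ is an automorphism fixing $B$ pointwise and sending $a$ to $a'$, which proves the claim. There are thus at most $2^{\aleph_0}$ many $1$-types over $B$, and Fact \ref{fact:stable} applies.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\fa$ has a tree presentation, then for each $c>0$ we have $\ell_n(\fa)\leq n!/c^n$ for all large $n$.
\end{proposition}

\begin{proof}
Let $P_j(x)$ be the exponential generating function counting sequences of $j$ partitions of $[n]$, each refining the one before and the last being the partition into singletons. Then $P_1(x)=\exp(x)$. A sequence of length $j+1$ amounts to a partition together with a sequence of length $j$ on each block, so $P_{j+1}=\exp(P_j-1)$. Hence every $P_j$ is entire. If $\chi$ uses $r$ colours, then counting patterns gives
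\[
\sum_n\ell_n(\fa)\frac{c^n}{n!}\leq P_h(rc)<\infty,
\]
so the terms on the left tend to $0$.
\end{proof}

\begin{proposition}\label{prop:bell}
If $\fa$ has a tree presentation, then $\fa$ is cellular or $\ell_n(\fa)\geq B_n$ for all $n$.
\end{proposition}

\begin{proof}
If some $E_i$ has infinitely many infinite classes, then it induces every partition of $[n]$ on some injective $n$-tuple. Since $E_i$ is $\emptyset$-definable, $\ell_n(\fa)\geq B_n$.

Otherwise, only finitely many classes of $E_0,\dots,E_h$ are infinite. The maximal finite classes partition $A$. Let $E$ be the resulting equivalence relation, which is $\emptyset$-definable and has classes of bounded size. Define the \emph{shape} of an $E$-class $K$ to be the isomorphism type of $(K;E_0,\dots,E_h,\chi)$ together with the list of infinite classes containing $K$. There are finitely many shapes.

Lift any shape-preserving permutation of $A/E$ to a permutation $g$ of $A$ by choosing an isomorphism from each $E$-class to its image. Then $g$ maps each infinite $E_i$-class onto itself, and points in different $E$-classes can be $E_i$-equivalent only by lying in such a class. So $g$ preserves all patterns, hence all types, and is an automorphism. The partition of $A/E$ by shape therefore witnesses cellularity.
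\end{proof}

\subsection{Cellular structures}

\begin{proposition}\label{prop:cell}
If $\fa$ is cellular, then $\ell_n(\fa)\leq cn^{dn}$ for some $c$ and some $d<1$.
\end{proposition}

\begin{proof}
Let $E,X_1,\dots,X_r$ witness cellularity, with all $E$-classes of size at most $k$. We may assume each $X_i$ is infinite or a singleton. Let $F\subseteq A$ be finite, and let $K,K'\in X_i$ be distinct classes missing $F$. Put $m=k!$, and take an $(m+1)$-cycle on classes in $X_i$ missing $F$ that sends $K'$ to $K$. If $g\in\aut(\fa)$ induces this cycle, then $g^m$ sends $K$ to $K'$. Moreover $g^m$ fixes $F$ pointwise, since $g$ maps each class meeting $F$ to itself. So the pointwise stabilizer of $F$ has at most $rk$ orbits on the points whose classes miss $F$.

Now fix the partition of $[n]$ that $E$ is to induce on an injective $n$-tuple, and choose the entries in order. Each entry either lies in the class of a specified earlier entry or lies in a new class. In both cases it has at most $rk$ possible orbits over the earlier entries. Thus each partition accounts for at most $(rk)^n$ orbits.

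The partition has at least $n/k$ blocks. It is determined by the set of minima of its blocks and the assignment of a minimum to each remaining index, so there are at most $2^nn^{n-n/k}$ possible partitions. Hence $\ell_n(\fa)\leq(2rk)^nn^{(1-1/k)n}$, and $d=1-\frac{1}{2k}$ works for a suitable $c$.
\end{proof}

\subsection{Structures with a chain or a grid}

\begin{proposition}\label{prop:lower}
If $T$ has a chain or a grid, then $\fa$ is not monadically stable, and $\ell_n(\fa)\geq n!/p(n)$ for some polynomial $p$.
\end{proposition}

\begin{proof}
A chain makes $T$ unstable. Given a grid, expand $\M$ by the predicate $U=\{c_{ij}:i\leq j\}$. Then $\exists z\,(U(z)\wedge\phi(\abar_i,\bbar_j,z))$ holds if and only if $i\leq j$, so the expansion is unstable.

For the bound we may assume $n$ is large, since $\ell_n(\fa)\geq1$ and we can add a constant to $p$. If $F\subseteq\M$ is finite, then $\ell_n(\fa)$ is at least the number of types over $F$ of injective $(n-|F|)$-tuples from $\M\setminus F$, as one sees by appending an enumeration of $F$.

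Given a chain, let $F$ be its set of parameters and put $s=|F|$. Take $n-s$ elements of the chain outside $F$. Their orderings have pairwise distinct types over $F$, so $\ell_n(\fa)\geq(n-s)!\geq n!/n^s$.

Given a grid, let $F_m$ consist of the parameters and the entries of $\abar_i,\bbar_j$ for $i,j<m$. There is a constant $t$ with $|F_m|\leq tm$ for all $m\geq1$. Take $m=\lfloor n/(3t)\rfloor$, so that $|F_m|\leq n/3$ and, for large $n$, $m^2-n\geq n^{3/2}$. The $m^2$ elements $c_{ij}$ with $i,j<m$ have pairwise distinct types over $F_m$, and therefore so do the tuples formed from them. In forming an injective $(n-|F_m|)$-tuple of these elements outside $F_m$, we have at least $m^2-n$ choices for each entry. Hence
\[
\ell_n(\fa)\geq(m^2-n)^{2n/3}\geq n^n\geq n!.\qedhere
\]
\end{proof}

It remains to put the pieces together.

\begin{theorem}\label{thm:main}
Every $\omega$-categorical structure $\fa$ satisfies exactly one of the following.
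\begin{enumerate}
\item $\fa$ is cellular, and $\ell_n(\fa)\leq cn^{dn}$ for some real constants $c$ and $d<1$.
\item $\fa$ is monadically stable and not cellular, $\ell_n(\fa)\geq B_n$ for all $n$, and for each $c>0$ we have $\ell_n(\fa)\leq n!/c^n$ for all large $n$.
\item $\fa$ is not monadically stable, and $\ell_n(\fa)\geq n!/p(n)$ for some polynomial $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\fa$ is cellular, then (1) holds by Proposition \ref{prop:cell}. If $T$ has a chain or a grid, then (3) holds by Proposition \ref{prop:lower}. In the remaining case, Theorem \ref{thm:tree} provides a tree presentation, and (2) follows from Propositions \ref{prop:ms}, \ref{prop:upper} and \ref{prop:bell}. Case (2) excludes the others by its wording. Cases (1) and (3) are incompatible because $n!/p(n)$ eventually exceeds $cn^{dn}$ when $d<1$.
\end{proof}

\begin{thebibliography}{BBH25}

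\bibitem[BB21]{BB}
M.~Bodirsky and B.~Bodor, \emph{Permutation groups with small orbit growth}, J. Group Theory \textbf{24} (2021); arXiv:1810.05657.

\bibitem[BBH25]{BBH}
B.~Bodor, S.~Braunfeld, and J.~E. Hanson, \emph{Labelled growth rates of $\omega$-categorical structures and applications in choiceless set theory}, arXiv:2509.12656, 2025.

\bibitem[BL21]{BL}
S.~Braunfeld and M.~C. Laskowski, \emph{Characterizations of monadic NIP}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021); with corrections in arXiv:2104.12989.

\bibitem[Bod24]{Bod}
B.~Bodor, \emph{Classification of $\omega$-categorical monadically stable structures}, J. Symb. Log. \textbf{89} (2024), 460--495.

\bibitem[Bra22]{Bra}
S.~Braunfeld, \emph{Monadic stability and growth rates of $\omega$-categorical structures}, Proc. Lond. Math. Soc. \textbf{124} (2022); arXiv:1910.04380.

\bibitem[BS85]{BS}
J.~T. Baldwin and S.~Shelah, \emph{Second-order quantifiers and the complexity of theories}, Notre Dame J. Formal Logic \textbf{26} (1985), 229--303.

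\bibitem[Che26]{Che}
A.~Chernikov, \emph{Forking in monadically NIP theories}, arXiv:2609.25068, 2026.

\bibitem[Lac92]{Lac}
A.~H. Lachlan, \emph{$\aleph_0$-categorical tree-decomposable structures}, J. Symb. Log. \textbf{57} (1992), 501--514.

\bibitem[Las26]{Las}
M.~C. Laskowski, \emph{Forking and invariant types in monadic NIP theories}, arXiv:2609.25129, 2026.

\bibitem[Mac87]{Mac}
H.~D. Macpherson, \emph{Infinite permutation groups of rapid growth}, J. London Math. Soc. (2) \textbf{35} (1987), 276--286.

\bibitem[Pil96]{Pil}
A.~Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem[She90]{She}
S.~Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem[She00]{She2}
S.~Shelah, \emph{Classification theory for theories with NIP -- a modest beginning}, arXiv:math/0009056, 2000.

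\bibitem[Sim18]{Sim}
P.~Simon, \emph{Linear orders in NIP structures}, arXiv:1807.07949, 2018.

\end{thebibliography}

\end{document}
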